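\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\pb}{\bar p}
\newcommand{\eps}{\varepsilon}

\title{The smallest eigenvalue of every distance-$j$\\ Hamming graph and Johnson graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest eigenvalue of the distance-$j$ Hamming graphs and
Johnson graphs for all values of the parameters. It is the first local minimum
in column $j$ of the eigenmatrix, except that for Hamming graphs with odd $j$
the last entry of the column can be smaller. We also find the second largest
eigenvalue in absolute value. For the Johnson graphs this proves a conjecture
by Koshelev.
\end{abstract}

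\section{Introduction}

The smallest eigenvalue of a regular graph gives bounds for its maximum cut,
its independence number and its (quantum) chromatic number. For the graph of
relation $j$ in an association scheme it is the smallest entry in column $j$
of the eigenmatrix $P$. Brouwer, Cioab\u{a}, Ihringer \& McGinnis \cite{BCIM}
decided for the Hamming and Johnson schemes when this entry is $P_{1j}$, and
so proved conjectures by Van Dam \& Sotirov and by Karloff. In this paper we
find the smallest entry of every column.

Throughout, $m$ is the position of the \emph{first local minimum} of column $j$:
the least $i$ with $P_{ij}\le P_{i+1,j}$, or the last index $d$ if there is no
such $i$.

\subsection{Hamming graphs}

Let $q\ge2$ and $1\le j\le d$. In the graph $H(d,q,j)$ two words of length $d$
over $q$ symbols are joined if their Hamming distance is $j$. Its eigenvalues are
the values of a Krawtchouk polynomial,
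$$
K_j(i)=\sum_h(-1)^h(q-1)^{j-h}\binom ih\binom{d-i}{j-h}\qquad(0\le i\le d).
$$
For $q=2$ and odd $j$ the graph is bipartite, and the smallest eigenvalue is
$K_j(d)=-\binom dj$. In the other cases the following is known.

If $j>(q-1)d/q$, then $m=1$ and the smallest eigenvalue is $K_j(1)$. If moreover
$q\ge3$, then $|K_j(i)|\le|K_j(1)|$ for $i\ge1$, apart from $(q,d,i,j)=(3,4,3,3)$.
See \cite[Cor.~1.3, Thm.~1.4]{BCIM}; the binary case is due to Dumer \&
Kapralova \cite{DK}. The cases $q=2$, $j=d/2$ and $q>\frac14d^2+1$ are also in
\cite{BCIM}. Cao, Feng, Huang, Yang \& Zhang \cite{CFHYZ} showed that $K_j(2)$ is
smallest when $q$ is fixed, $d$ is large, and $j$ lies in a window of length of
order $\sqrt d$ below $(q-1)d/q$. Ning, Koolen \& Zhang \cite{NKZ} studied $q=2$
and even $j<d/2$. They give the answer for $j=2,4$, and asymptotic bounds for
larger $j$. We treat the whole range.

\begin{Theorem}\label{ham}
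Let $q\ge2$ and $1\le j\le d$.

(i) The smallest eigenvalue of $H(d,q,j)$ is $K_j(m)$ if $j$ is even, and
$\min\bigl(K_j(m),-\binom dj\bigr)$ if $j$ is odd.

(ii) Let $q\ge3$ and $d\ge2$. Then $|K_j(i)|\le\max(|K_j(1)|,|K_j(2)|)$ for
$1\le i\le d$, unless $(q,d,i,j)=(3,4,3,3)$.
\end{Theorem}

For $j\ge2$ one has $m=\lceil y\rceil$, where $y$ is the smallest zero of the
Krawtchouk polynomial of degree $j-1$ for length $d-1$. For example, the column
for $H(12,3,4)$ is
$$
7920,\ 3960,\ 1620,\ 414,\ -63,\ {\bf -135},\ -45,\ 45,\ 54,\ -18,\ -90,\ 0,\ 495 .
$$
Both terms in the minimum are needed: they are $-12,-4$ for $H(4,4,3)$, and
$-17,-35$ for $H(7,3,3)$.

\subsection{Johnson graphs}

Let $n\ge2d$, $e=n-d$ and $1\le j\le d$. In the graph $J(n,d,j)$ two $d$-subsets
of an $n$-set are joined if they have $d-j$ common elements. Its eigenvalues are
$$
E_j(i)=\sum_h(-1)^h\binom ih\binom{d-i}{j-h}\binom{e-i}{j-h}\qquad(0\le i\le d).
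$$
If $j(n-1)\ge de$, then $m=1$, and $E_j(1)$ is the smallest eigenvalue and
satisfies $|E_j(i)|\le|E_j(1)|$ for $i\ge1$ \cite[Thm.~3.10]{BCIM}. That paper also
covers fixed $d$ and large $n$. Luo, Cao, Li \& Li \cite{LCLL} found two families,
with $n$ near $4j$ and $d$ near $2j$, where $E_j(2)$ is smallest. Koshelev
\cite[Conj.~1]{Kos} conjectured part (ii) of the next theorem, and checked it for
$n\le150$.

\begin{Theorem}\label{john}
Let $n\ge2d$ and $1\le j\le d$.

(i) The smallest eigenvalue of $J(n,d,j)$ is $E_j(m)$.

(ii) Let $d\ge2$. Then $|E_j(i)|\le\max(|E_j(1)|,|E_j(2)|)$ for $1\le i\le d$.
\end{Theorem}

For $m=1$ we quote the above results from \cite{BCIM}. For $m\ge2$ both theorems
are proved by induction on $j$, without computer calculations. The later local
extrema of a column are bounded from above, and the first one from below, in terms
of a column of a smaller scheme. Evaluating a neighbouring polynomial at an
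extremum is a classical device for continuous orthogonal polynomials
(cf.~\cite{Sz50}), and the step from $J(n,d)$ to $J(n-2,d-1)$ already occurs in
\cite{BCIM}.

\section{The Hamming case}

\subsection{Identities}

Let $0<p<1$, and put $\pb=1-p$, $v=p\pb$, $\delta=p-\pb$. Define polynomials
$k^d_j(x)=k^d_j(x;p)$ by $\sum_jk^d_j(x)z^j=(1+pz)^{d-x}(1-\pb z)^x$. For
$p=(q-1)/q$ we have $K_j=q^jk_j^d$. The generating function gives
\begin{gather}
k^d_j(x)-k^d_j(x+1)=k^{d-1}_{j-1}(x),\qquad
k^d_j(x)=k^{d-1}_j(x)+p\,k^{d-1}_{j-1}(x),\label{diff}\\
(h+1)k^d_{h+1}(x)+v(d-h+1)k^d_{h-1}(x)=(pd-x-\delta h)k^d_h(x),\label{deg}\\
(d-x)k^{d-1}_{j-1}(x)=jk^d_j(x)+\pb(d-j+1)k^d_{j-1}(x),\label{ker}\\
k^d_j(d-x;p)=(-1)^jk^d_j(x;\pb),\qquad
k^d_j(1)=\tbinom dj p^{j-1}(p-\tfrac jd).\label{refl}
\end{gather}
Fix $2\le j\le d$, and write $N=d-1$, $\nu=j-1$, $f=k^d_j$,
$$
G(x)=f(x+1)-f(x)=-k^N_\nu(x),\qquad
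\varphi(x)=G(x)-G(x-1)=k^{d-2}_{j-2}(x-1).
$$
Put $b_x=p(d-x)$, $c_x=\pb x$ and $D_x=b_x-c_x=pd-x$, so that $b_x=vd+pD_x$ and
$c_x=vd-\pb D_x$. The usual difference equation of the Krawtchouk polynomials,
applied to $f$ and to $G$, reads
\begin{gather}
b_xG(x)-c_xG(x-1)=-jf(x),\label{R1}\\
b_{x+1}\varphi(x+1)-c_x\varphi(x)=-\nu G(x).\label{R2}
\end{gather}

\subsection{Auxiliary results}

The $k^N_h$ are orthogonal on $\{0,\dots,N\}$. Hence $G$ has simple zeros
$y_1<\dots<y_\nu$ in $(0,N)$, an integer lies strictly between any two of them,
and $k^N_h(x)>0$ for $h<\nu$, $x\le y_1$ \cite[\S3.3, \S3.41]{Sz}. We call the
integers $m_r=\lceil y_r\rceil$ the \emph{turning points} of $f$. They are
distinct, $m_1=m$, and they cut the sequence $f(i)$ into monotone pieces. Since
$(-1)^rG(m_r-1)>0\ge(-1)^rG(m_r)$, we have
$$
M_r:=(-1)^rf(m_r)>0\qquad\text{and}\qquad(-1)^r\varphi(m_r)<0,
$$
the former by \eqref{R1}. Our aim is to show that $M_r\le M_1$. Put $y=y_1$,
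$u=m-y$ and $W=-f(y)=-f(y+1)$.

\begin{Lemma}\label{first}
(i) $k^{N-t}_{\nu-t}(x)>0$ for $x\le y$ and $1\le t\le\nu$.

(ii) $m\ge2$ if and only if $\nu<pN$, and in that case $y\le pN-\nu+1$.

(iii) $jW=v(N-\nu+1)k^N_{\nu-1}(y)$, and
$$
1\le\frac{M_1}W\le1+\frac j{24}\Bigl(\frac{2-u}{c_y}+\frac{1+u}{b_{y+1}}\Bigr).
$$
\end{Lemma}

\Proof
(i) For $t=1$ use \eqref{ker}, and then iterate.

(ii) We have $y>1$ if and only if $k^N_\nu(1)>0$, so the first claim follows from
\eqref{refl}. At $x=y-1$ equation \eqref{R2} says
$b_y\varphi(y)-c_{y-1}\varphi(y-1)=\nu\varphi(y)$. By (i),
$\varphi(y-1)\ge\varphi(y)>0$. Hence $\nu\le b_y-c_{y-1}=pN-y+1$.

(iii) The formula for $W$ follows from \eqref{diff} and \eqref{deg}. The $h$-th
forward difference of $f$ is $\Delta^hf=(-1)^hk^{d-h}_{j-h}$. By (i), the terms
with $h\ge1$ in Newton's formula $f(m)=\sum_h\binom uh\Delta^hf(y)$ are
nonpositive, so $M_1\ge W$. Likewise, the terms with $h\ge4$ in
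$f(m)=\sum_h\binom{1+u}h\Delta^hf(y-1)$ are nonnegative. So $f(m)$ is at least the
value at $m$ of the cubic that interpolates $f$ at $y-1,y,y+1,y+2$. By \eqref{R1},
$f(y-1)=-W+jW/c_y$ and $f(y+2)=-W+jW/b_{y+1}$, so that this value is
$-W-\frac16jWu(1-u)\bigl(\frac{2-u}{c_y}+\frac{1+u}{b_{y+1}}\bigr)$.
Finally, $u(1-u)\le\frac14$.
\qed

\medskip
The next lemma is a quantitative form of Sturm's comparison argument. Put
$U_h=v^{-h/2}k^N_h(y)$ and $\alpha_h=(pN-y-\delta h)/\sqrt v$. Then
$$
(h+1)U_{h+1}+(N-h+1)U_{h-1}=\alpha_hU_h,\qquad jW=(N-\nu+1)v^{j/2}U_{\nu-1}.
$$
Here $U_{-1}=U_\nu=0$. If $\nu\ge2$, then $U_h$ and $\alpha_h$ are positive for
$0\le h<\nu$.

\begin{Lemma}\label{comp}
Let $\nu\ge2$ and $0<p'<p$, and let primes refer to the parameter $p'$. Put
$\eta=\delta/\sqrt v-\delta'/\sqrt{v'}>0$ and $g=\lfloor(\nu^2-1)/2\rfloor$. Then
$$
\frac{U_{\nu-1}}{U'_{\nu-1}}\ge1+\frac{\eta g}{2\max_{0\le h<\nu}\alpha'_h}.
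$$
\end{Lemma}

\Proof
Write $\alpha_h-\alpha'_h=\eta(\kappa-h)$ with $\kappa$ real. The numbers
$C_h=(h+1)(U_{h+1}U'_h-U'_{h+1}U_h)/\binom Nh$ satisfy
$C_h-C_{h-1}=\eta(\kappa-h)U_hU'_h/\binom Nh$ and $C_{-1}=C_{\nu-1}=0$. So they
are nonnegative, and $\rho_h=U_h/U'_h$ is nondecreasing for $0\le h<\nu$.
By the two recurrences, $\rho_h\alpha_h/\alpha'_h$ is a convex combination of those
of $\rho_{h-1},\rho_{h+1}$ that are defined. Hence, for $0\le h\le\nu-2$,
$$
\frac{\rho_{h+1}}{\rho_h}\ge
\max\Bigl(\frac{\alpha_h}{\alpha'_h},\frac{\alpha'_{h+1}}{\alpha_{h+1}}\Bigr)
\ge1+\frac{\eta\,(|\kappa-h-\frac12|+\frac12)}{\max\alpha'}.
$$
Multiply these inequalities, and use $\rho_0=1$ and
$\sum_h(|\kappa-h-\frac12|+\frac12)\ge\lfloor(\nu-1)^2/4\rfloor+(\nu-1)/2=g/2$.
\qed

\medskip
From now on $p=(q-1)/q$. As $pd$ is a multiple of $\pb$, Lemma \ref{first} (ii)
shows that $m\ge2$ if and only if $j\le pd$, and that then
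\begin{equation}\label{loc}
m\le pd-j+2 .
\end{equation}

\subsection{The last turning point}

\begin{Proposition}\label{last}
If $4\le j\le pd$, then $M_\nu\le M_1$.
\end{Proposition}

\Proof
By \eqref{refl}, $M_\nu$ is the value of $M_1$ for the parameter $\pb$. This
settles $q=2$. For $q\ge3$ we show that $M_\nu\le W$.

\smallskip\noindent
\emph{Case 1: $\nu<\pb N$.} Take $p'=\pb$, and put $\lambda=\pb N-y'$ and
$Z=\lambda+\delta(\nu-1)$. Lemma \ref{comp} gives $W/W'\ge1+\delta g/Z$.
By Lemma \ref{first} (ii) we have $y'\ge2-u'>1$ and $\lambda\ge\nu-1$, so that
$Z\le2p\lambda$.

Choose $h<\nu$ with $k^N_h(y';\pb)\big/\bigl(\binom Nh(\pb/2)^h\bigr)$ maximal. Then
\eqref{deg} gives $\lambda+\delta h\le\frac12\pb(N-h)+2ph$, where the first term on
the right is absent if $h=\nu-1$. In both cases $\lambda\le y'+(1+p)(\nu-2)$, that
is, $Z\le y'+3p(\nu-2)+\delta$.

Now apply Lemma \ref{first} (iii) for the parameter $\pb$. The two denominators
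are $py'$ and $\lambda+py'$, so
\begin{align*}
Z\Bigl(\frac{M_\nu}{W'}-1\Bigr)
&\le\frac j{24}\Bigl(\frac{2-u'+3p(\nu-2)+\delta}p+2p(1+u')\Bigr)\\
&\le\frac j{24}\Bigl(3(\nu-2)+\frac\delta p+\frac{27p}4\Bigr)
\le\frac{(\nu+1)(3\nu-1)}8\,\delta\le\delta g .
\end{align*}
Here we used $p\ge\frac23$, $\delta\ge\frac p2\ge\frac13$ and $\nu\ge3$.
Thus $M_\nu\le W$.

\smallskip\noindent
\emph{Case 2: $\nu\ge\pb N$.} Now
$M_\nu=-k^d_j(1;\pb)=\binom N\nu\pb^{\,\nu}(j-\pb d)/j$. Take $p'=\nu/N<p$. Then
$y'=1$ and $U'_{\nu-1}=\frac1\nu\binom N{\nu-1}(\frac\nu{N-\nu})^{(\nu-1)/2}$.
Put $Q=q-1$ and $t=\sqrt{Q\nu/(N-\nu)}\ge1$. Then
$$
\frac W{M_\nu}=\frac\Gamma{A_\nu},\qquad\text{where}\quad
\Gamma=\frac{U_{\nu-1}}{U'_{\nu-1}},\quad
A_\nu=\frac{1+\nu(1-t^{-2})}{t^{\nu-1}} .
$$
In Lemma \ref{comp} we have $g\ge2(\nu-1)$, $\eta=(Q-t)(1+t)/(t\sqrt Q)$ and
$\alpha'_h\le(\nu-1)\max(Q+t^2,2Q)/(t\sqrt Q)$. Therefore
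$$
\Gamma\ge1+\frac{(Q-t)(1+t)}{\max(Q+t^2,2Q)}\ge1+\frac{(2-t)(1+t)}{\max(2+t^2,4)} .
$$
If $t^2\le2$, then $\Gamma\ge1+\frac14\sqrt2>\frac43$, whereas the maximum of
$A_\nu$ over $t$ is $2(1-\frac1\nu)^{(\nu-1)/2}\le\frac43$. If $t^2\ge2$, then
$A_\nu$ decreases with $\nu\ge3$, and
$\Gamma\ge(4+t)/(2+t^2)\ge(4t^2-3)/t^4=A_3$, since $t^5-5t^2+6>0$.
\qed

\subsection{Small $j$}

\begin{Lemma}\label{small}
If $j\in\{3,4\}$ and $j\le pd$, then $M_2\le M_1$.
\end{Lemma}

\Proof
Let $j=3$. By symmetry we may assume $q\ge3$. Put $a=\pb(d-2)$, $w=pa$ and
$s=x-pd+\delta$. From \eqref{deg} one finds
$$
6f(x)=(3w+1)s-s^3-\delta w,\qquad 2G(x)=w-s-s^2 .
$$
With $Z=\sqrt{w+1/4}$ and $\zeta=\sqrt{w+1/3}$ this gives
$6M_1\ge6W=2wZ+\delta w$ and $6M_2\le2\zeta^3-\delta w$. As
$2\zeta^3-2wZ\le\frac34\zeta$, we are done if $3\zeta\le8\delta w$. That holds for
$q=3$, $d\ge9$, for $q=4$, $d\ge7$, and for $q\ge5$, $a\ge1$.

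If $q\ge5$ and $a<1$, then $\pb N<2$, so $m_2=d-1$, where $s=a$. Also
$2Z\ge1+a$. Hence $6(M_1-M_2)\ge a\bigl((a-p)^2+3p^2-p-1\bigr)>0$. Seven cases
remain:
$$
\begin{array}{c|ccccccc}
(q,d)&(3,5)&(3,6)&(3,7)&(3,8)&(4,4)&(4,5)&(4,6)\\ \hline
q^3M_1&10&11&17&20&12&18&28\\
q^3M_2&8&10&10&16&8&14&20
\end{array}
$$

Let $j=4$. Put $a=\pb(d-3)$, $w=pa$, $\zeta=\sqrt{1+3w}$, $s=x-pd+\frac32\delta$
and $t=s+\frac12$. For integral $x$ we have $t\equiv a\pmod1$. With
$R=(s^2-\frac14)(s^2-\frac94)=t(2-t)(1-t^2)$ one finds
$$
24f(x)=R-6ws^2+4\delta ws+3w^2+(\tfrac32+6v)w,\qquad
6G(x)=t^3-\zeta^2t+\delta w .
$$
The middle zero of $G$ has $0\le t<1$. So at $x=m_2$ we have $0\le t<2$ and
$R\le\min(\frac9{16},2a)$, while $-6ws^2+4\delta ws\le\frac23\delta^2w$.
On the other hand, there is an integer $x<m_2$ with $|s+\zeta|\le\frac12$. There
$f(x)\ge-M_1$ and $|s^2-\zeta^2-\frac14|\le\zeta$, so that
$R-6ws^2\le-9w^2-\frac92w$. Together, using $4v=1-\delta^2$,
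$$
24(M_1-M_2)\ge wS-\min(\tfrac9{16},2a),\qquad
S=3w-\tfrac32+\tfrac73\delta^2+4\delta(\zeta-\tfrac12).
$$
The expression $S$ increases with $\delta$ and $w$, and $wS>\frac9{16}$ for
$(\delta,w)=(0,\frac54)$, $(\frac13,\frac9{16})$, $(\frac35,\frac3{10})$. Since
$pd\ge4$, this leaves only $q\ge6$ with $2v\le w<\frac3{10}$. Then
$\zeta\ge1+\frac54w$ and $\delta\ge\frac23$, so
$S\ge\frac32+2\delta-\frac23\delta^2>\frac{12}5\ge\frac2p$, and $wS\ge2a$.
\qed

\subsection{The smallest eigenvalue}

In this subsection $\mu$ is the value of $M_1$ for $k^{d-2}_{j-2}$, and
$$
B=vd+\tfrac14p^2\nu .
$$

\begin{Lemma}\label{growth}
Let $5\le j\le pd$, with $j$ even if $q=2$. Then $jM_1\ge B\mu$.
\end{Lemma}

\Proof
Divide $f,G,\varphi$ by $\mu$, so that $\mu=1$. Let $l-1$ be the first turning
point of $k^{d-2}_{j-2}$. Then $\varphi$ decreases on the integers $x\le l$, and
$\varphi(l)=-1$. By Lemma \ref{first} (i), $\varphi(x)>0$ for $x\le m$, so
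$L:=l-m\ge1$. From \eqref{loc}, for $(d,j)$ and for $(d-2,j-2)$, we get
\begin{equation}\label{loc2}
D_m\ge\nu-1,\qquad D_l\ge\nu-2-2\pb .
\end{equation}
Write $c=c_m$, $D=D_m$, $\gamma=G(m)$, $\Phi=\varphi(m)$ and $\Psi=\varphi(m+1)$.
Then $0\le\gamma<\Phi$, and \eqref{R1}, \eqref{R2} give
\begin{gather}
jM_1=c\Phi+D\gamma\ge b_m\gamma,\qquad c\Phi=b_{m+1}\Psi+\nu\gamma,\label{atm}\\
\nu G(l-1)=b_l+c_{l-1}\varphi(l-1)\ge D_l+\pb\ge\nu-2-\pb .\label{atl}
\end{gather}

\noindent
\emph{Case 1: $L\le2$.} Put $a=\pb d$, $\beta_1=p(a+\nu-1)$ and
$\beta_2=p(a+\nu-2-2\pb)$. By \eqref{loc2}, $b_m\ge\beta_1$ and
$b_l\ge\beta_2\ge B$. From $j\le pd$ we get $\nu a/p\le\nu a+a^2-a/(q-1)$, so
$$
\frac{\beta_1\beta_2-\nu B}{p^2}\ge
a\Bigl(\nu-3-2\pb+\frac1{q-1}\Bigr)+\Bigl((\nu-1)(\nu-2-2\pb)-\frac{\nu^2}4\Bigr).
$$
The first term is at least $\frac12a\ge\frac52\pb$. The second is $2-6\pb$ for
$\nu=4$ and positive for $\nu\ge5$. Hence $\nu B\le\beta_1\beta_2$. By \eqref{atm}
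we are done if $\gamma\ge\min(1,b_l/\nu)$.

For $L=1$ that follows from \eqref{atl}. For $L=2$, \eqref{atl} says that
$b_l=\nu\gamma+(\nu-c_{m+1})\Psi$ and $\gamma+\Psi>0$. If $\Psi<0$, then
$b_l\le\max(\nu,c_{m+1})\gamma$, which suffices since $c_{m+1}<b_l$.
Let $\Psi\ge0$. As $m\ge2$,
$$
B(\nu-c_{m+1})\le\beta_1\beta_2(1-3\pb/\nu)\le\beta_2(\beta_2+p)\le b_lb_{m+1}.
$$
So $jM_1=b_{m+1}\Psi+(\nu+D)\gamma\ge
\frac B{b_l}\bigl((\nu-c_{m+1})\Psi+\nu\gamma\bigr)=B$.

\smallskip\noindent
\emph{Case 2: $L\ge3$.} Now $D\ge\nu\ge4$, and we must show that
$$
T:=jM_1-vd=c(\Phi-1)+D(\gamma-\pb)
$$
is at least $\frac14p^2\nu$. Put $\kappa=\frac12$ for $q=2$, and
$\kappa=\frac5{12}$ for $q\ge3$. Then $\kappa\ge\pb$ and
$\kappa-\pb+\frac1{16}\ge\frac14p^2$, and \eqref{atl} gives $G(l-1)\ge\kappa$.

The function $\chi(x)=\varphi(x)-\varphi(x+1)$ is convex on the integers $x\le l$,
by Lemma \ref{first} (i) for $k^{d-2}_{j-2}$, and $\chi(l)\le0$. So $\chi(l-t)/t$ is
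nondecreasing in $t\ge1$, and hence so is $(\varphi(l-t)+1)/\binom{t+1}2$. It follows
that
$$
\sum_{x=l-t}^{l-1}(\varphi(x)+1)\le\frac{t+2}3\,(\varphi(l-t)+1).
$$
The left side equals $t+G(l-1)-G(l-t-1)$. For $t=L$ we find
$\Phi+1\ge3(L+\kappa)/(L+2)$, so $\Phi\ge1$. For $t=L-1$ we find, with
$\eta=\kappa-\gamma$,
$$
\Psi\ge\frac{3(L-1+\eta)}{L+1}-1\ge\Psi_0:=\frac{2+3\eta}4,\qquad
\Phi\ge\frac{L+1}{L-1}(\Psi+1)-1\ge2+\frac{3\eta}{L-1}.
$$

If $\eta\le-\frac1{16}$, then $T\ge D(\gamma-\pb)\ge\frac14p^2\nu$.

If $-\frac1{16}<\eta\le0$, then $\Phi>\frac32$ and $\Psi>0$. By \eqref{atm},
$c(\Phi-1)\ge\frac13c\Phi\ge\frac13\nu\gamma\ge\frac1{16}\nu$, so
$T\ge\nu(\frac1{16}+\kappa-\pb)\ge\frac14p^2\nu$.

If $\eta>0$, then $\Phi\ge2$ and $\Psi_0<1$. By \eqref{atm},
$c(\Phi-\Psi_0)\ge(D-p)\Psi_0$, so
$$
c(\Phi-1)\ge\frac{c(\Phi-\Psi_0)}{2-\Psi_0}\ge(D-p)\frac{2+3\eta}{6-3\eta}
\ge(D-p)(\eta+\tfrac14).
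$$
Hence $T\ge D(\kappa-\pb+\frac14)-p(\eta+\frac14)
\ge\frac14p^2D+\frac3{16}D-\frac34\ge\frac14p^2\nu$.
\qed

\begin{Proposition}\label{hmain}
Let $2\le j\le pd$, with $j$ even if $q=2$. Then $M_r\le M_1$ for all $r$.
Equivalently, $|f(i)|\le M_1$ for all integers $i$ with $m\le i\le m_\nu$.
\end{Proposition}

\Proof
Induction on $j$. By Proposition \ref{last} and Lemma \ref{small} we may assume that
$j\ge5$ and $1<r<\nu$. By Lemma \ref{growth} it suffices to show $jM_r\le B\mu$.
Put $i=m_r$ and $\eps=(-1)^r$.

We first check that $-\eps\varphi(x)\le\mu$ for $x=i-1,i,i+1$. Let $l-1$ and $l'-1$
be the first and last turning points of $k^{d-2}_{j-2}$. For $l\le x\le l'$ we have
$|\varphi(x)|\le\mu$ by induction. Let $x<l$. Since $\varphi$ decreases up to $l$,
we have $\varphi(x)\ge-\mu$, which is the claim for even $r$. For odd $r$ we have
$x\ge m_2$, and so $\varphi(x)\le\varphi(m_2)<0$. The case $x>l'$ is symmetric,
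with $m_{\nu-1}$ in the place of $m_2$.

Let $D=D_i$, and suppose $D\ge0$. Equation \eqref{R1} at $i$ and at $i-1$ gives
$$
-jf(i)=b_i\varphi(i)+DG(i-1)=c_{i-1}\varphi(i-1)+(D-\nu)G(i-1).
$$
If $D\ge\nu$, then the second expression and $\eps G(i-1)\ge0$ give
$jM_r\le c_{i-1}\mu\le vd\mu$. If $D<\nu$, we eliminate $G(i-1)$ and find
$$
jM_r\le\Bigl(b_i-\frac D\nu(b_i-c_{i-1})\Bigr)\mu
\le\Bigl(vd+pD-\frac{D^2}\nu\Bigr)\mu\le B\mu .
$$
For $D<0$ apply the reflection \eqref{refl}. The same computation, now with
$\varphi(i+1)$, gives $jM_r\le(vd+\frac14\pb^{\,2}\nu)\mu\le B\mu$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{ham}.}
For $j=1$ the column is linear, and $K_1(1)\ge d=-K_1(d)$ when $q,d\ge3$. The
bipartite case and the case $j>pd$ were discussed in the introduction. In the
remaining cases Proposition \ref{hmain} applies. The column is monotone before $m$
and after $m_\nu$, and $K_j(d)=(-1)^j\binom dj$. This proves (i).

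For (ii) it remains to bound $M_1$ when $m\ge3$, and to bound $|f(d)|$. With
$s=pd-j$ one has
\begin{equation}\label{f12}
\frac{f(1)}{f(0)}=\frac s{pd},\qquad
\frac{f(2)}{f(0)}=\Bigl(\frac s{pd}\Bigr)^2-\frac{j(d-j)}{p^2d^2(d-1)},\qquad
\frac{|f(d)|}{f(0)}=(q-1)^{-j}.
\end{equation}
Let $m\ge3$. Then $s\ge1$ by \eqref{loc}. Put
$\omega=\varphi(2)/\varphi(1)=(s+2\pb)/(s+2\pb+j-2)$. Then $\nu\omega^2\le s$: this
is clear for $j=2$, and for $j\ge3$ we have $\omega^2\le(s+2\pb)/(4j-8)$. By
\eqref{R1}, and \eqref{f12} for $k^{d-2}_{j-2}$,
$$
jM_1\le b_m\varphi(m)\le pN\varphi(3)\le pN\omega^2\varphi(1)
=\frac{j\nu\omega^2}{pd}f(0)\le jf(1).
$$
Now consider $f(d)$. If $s=0$, then $|f(2)|/f(0)=1/((q-1)(d-1))$, and
$d-1\le\frac32j-1\le(q-1)^{j-1}$. If $s>0$, then
$f(1)/f(0)\ge1/(qj+1)\ge(q-1)^{-j}$, unless $q=3$ and $j\le3$. In that case
$f(1)/f(0)\ge\frac14$, except for $(d,j)=(5,3)$, where $K_3(2)=K_3(5)=-10$.
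\qed

\section{The Johnson case}

\subsection{Identities}

Now write $f=E_j$ and $\pi_i=(d-i)(e-i)$. Let
$S_{y,z}(w)=\sum_h\binom yh\binom zhw^h$. Then $f(i)$ is the coefficient of $w^j$ in
$(1-w)^iS_{d-i,e-i}$. Let $H(i)$ be the coefficient of $w^j$ in
$(1-w)^iwS'_{d-i,e-i}$. Let $f_t,H_t$ be the same functions for the parameters
$(n-2t,d-t,j-t)$, and put $\psi(i)=f_1(i-1)$. Comparing coefficients, one checks that
\begin{align*}
yz\bigl(S_{y,z}-(1-w)S_{y-1,z-1}\bigr)&=(y+z)wS'_{y,z},\\
S'_{y+1,z+1}&=(1-w)S'_{y,z}+(y+z+1)S_{y,z}.
\end{align*}
Together with the product rule this gives the following identities of polynomials
in $i$:
\begin{gather}
\pi_i\bigl(f(i)-f(i+1)\bigr)=(n-2i)H(i),\label{J1}\\
H(i)=jf(i)+i\psi(i),\qquad H(i-1)=jf(i)+(n-i+1)\psi(i).\label{J2}
\end{gather}
Eliminating $\psi$ or $f$ we get
\begin{gather}
(n-i+1)H(i)=iH(i-1)+(n-2i+1)jf(i),\label{J3}\\
H(i-1)-H(i)=(n-2i+1)\psi(i),\label{J4}\\
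jH(i)=\pi_i\frac{(n-i)\psi(i+1)-i\psi(i)}{n-2i}=\pi_i\psi(i)-(n-i)H_1(i-1).\label{J5}
\end{gather}
For $j\ge2$, \eqref{J2} and \eqref{J5} applied to $f_1$ say that
$(j-1)\psi(i)=H_1(i-1)-(i-1)f_2(i-2)$ and
$\pi_if_2(i-2)=(j-1)H_1(i-1)+(n-i-1)H_2(i-2)$. Substitution in \eqref{J5} yields
\begin{multline}\label{J6}
j(j-1)H(i)=\bigl(\pi_i-(j-1)(n-1)\bigr)H_1(i-1)\\
-(i-1)(n-i-1)H_2(i-2).
\end{multline}
Here $H_2=0$ when $j=2$.

We have $H(0)>0$ and $H(d)=0$. By \eqref{J1}, $m$ is the least $i$ with $H(i)\le0$.
By \eqref{J3}, $M:=-f(m)$ is positive.

\subsection{Auxiliary results}

Let $j\ge2$, let $k$ be the position of the first local minimum of $f_1$, and put
$\mu=-f_1(k)>0$. Thus $1\le k\le d-1$ and $\psi(1)>\dots>\psi(k+1)=-\mu$.

\begin{Lemma}\label{jfirst}
(i) $m\le k$, $H(k)<0$, and $H(i)\le0$ for $m\le i\le k$.

(ii) $m\ge2$ if and only if $de>j(n-1)$, and in that case $\pi_{m-1}>(j-1)(n-1)$.

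(iii) Put $\sigma=\min\bigl(k\pi_k/(n-2k),\,3j\bigr)$. Then
$-jH(i)\ge(\pi_k+\sigma)\mu$ for $i=k$ or for $i=k-1$.
\end{Lemma}

\Proof
By \eqref{J5},
\begin{equation}\label{Hk}
-jH(k)=\pi_k\mu+\frac{k\pi_k}{n-2k}\bigl(\mu+\psi(k)\bigr).
\end{equation}

(i) It follows that $H(k)<0$, so $m\le k$. By \eqref{J4}, $H$ first decreases and
then increases on $[0,k]$. So its maximum on $[m,k]$ is attained at an endpoint.

(ii) Use \eqref{J6} with $i=1$ and with $i=m-1$. By (i), for $f$ and for $f_1$, we
have $H_1(m-2)>0$, and $H_2(m-3)\ge0$ if $m\ge3$.

(iii) If $\psi(k)\ge0$, use \eqref{Hk}. Otherwise
$-jH(k-1)\ge-jH(k)+3j|\psi(k)|$ by \eqref{J4}, and again \eqref{Hk} gives the claim.
\qed

\begin{Lemma}\label{jupper}
Let $2\le i\le d$ and $\eps=\pm1$. Suppose that $\eps f(i)\ge\eps f(i-1)$, and that
$-\eps\psi(i-1)$ and $-\eps\psi(i)$ are at most $\mu$. Then
$$
j^2\eps f(i)\le\mu\max\bigl(j(i-1),\ j(n-i+1)-\pi_{i-1}\bigr).
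$$
\end{Lemma}

\Proof
Put $\eta=-\eps H(i-1)\ge0$ and $\omega=\pi_{i-1}/(j(n-2i+2))$. By \eqref{J1} and
\eqref{J2},
$$
j\eps f(i)+\eta\le(n-i+1)\mu,\qquad j\eps f(i)+(1-1/\omega)\eta\le(i-1)\mu .
$$
For $\omega\ge1$ use the second inequality. For $\omega<1$ add the two with weights
$1-\omega$ and $\omega$.
\qed

\subsection{The smallest eigenvalue}

\begin{Proposition}\label{jmain}
Let $j\ge3$ and $m\ge2$. Then $|f(i)|\le M$ for $m\le i\le d$.
\end{Proposition}

\Proof
Induction on $j$. First let $j=3$. Then $\Delta:=de-3(n-1)>0$, so $d\ge4$ and
$e\ge6$. The polynomial $f(x)$ is a cubic in $x(n+1-x)$ with negative leading
coefficient, and the column has three sign changes \cite[\S4.2]{BCIM}. So after $m$
the column rises to a positive maximum, at $i_0<d$ say, and then falls to
$f(d)=-\binom d3$.

(1) We show that $6M\ge nR$, where $R=(d-2)(e-2)-2$. Put $s=\pi_x-2n+2$. Using
\eqref{J6} twice, and $H_2(x-2)=\pi_x$, we find
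$$
2H_1(x-1)=\pi_x(s+n+1),\qquad 12H(x)=\pi_x\bigl(s(s+n+3)-2\Delta\bigr).
$$
By Lemma \ref{jfirst} (ii), $H$ has a real zero $\xi\in(m-1,m]$ at which $s>0$.
Put $Y=\xi(n-\xi)$. By \eqref{J1}, \eqref{J2} and \eqref{J5},
$f(\xi)=f(\xi+1)=-W$, where $6W=Y(s+n+1)$. The third zero of the cubic $f+W$ lies
beyond $i_0$, so $M\ge W$. Now $Y+s=R$ and $Y-n+1=\Delta-s\ge s$. Hence
$6W-nR=s(Y-n+1)+Y-s\ge0$.

(2) It follows that $6M\ge n(d-2)(e-3)$, and so $M\ge\binom d3$. Also $M\ge f(d-1)$,
because $6f(d-1)=(d-1)(d-2)(3e-4d+6)$ and
$$
n(e-3)-(d-1)(3e-4d+6)=(e-d)^2+3d^2-13d+6>0 .
$$

(3) Let $i_0\le d-2$. Since $3(n-i+1)-\pi_{i-1}=3i+6-\pi_{i+2}$, Lemma \ref{jupper}
gives $f(i_0)\le d\mu/3$. By (1) it suffices to show $\mu\le R$. Put $y=d-1-k$,
$z=e-1-k$ and $T=(y-1)(z-1)$. Here $k\ge2$, and $y\ge1$ because $f_1(d-1)>0$. Then
$\mu=kyz-\binom k2-\frac14yzT$, so
$$
\mu-R-2=(k-1)T-\tfrac14yzT-\tfrac32k(k-1)\le(k-1)^2-\tfrac32k(k-1)\le-2 .
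$$

Now let $j\ge4$. By induction $|\psi(x)|\le\mu$ for $k+1\le x\le d$, and
$\psi(x)\ge-\mu$ for $1\le x\le d$. Suppose that $F:=\max_{m\le x\le d}|f(x)|>M$, and
let $f(i)=\eps F$ with $i>m$ and $\eps=\pm1$. By Lemma \ref{jfirst} (i), $f$ is
nondecreasing on $[m,k+1]$ and $f(k)<f(k+1)$. Hence $i\ge k+1$, and $i\ge k+2$ if
$\eps=-1$. So Lemma \ref{jupper} applies.

Since $f\ge-F$ on the whole column, \eqref{J3} shows that $H>-jF$. Therefore
$j^2F>(\pi_k+\sigma)\mu$, by Lemma \ref{jfirst} (iii). By Lemma \ref{jfirst} (ii) for
$f_1$ we can write
$$
\pi_k=(j-2)(n-3)+s\quad\text{with }s\ge1,\qquad\text{and then}\quad
\sigma\ge\min((j-2)k,3j).
$$
For $i=d$ we have $j^2F\le jd\mu$ by \eqref{J2}. For $i<d$ we use Lemma
\ref{jupper}. As $jd\le(j-2)(n-3)+6$, we obtain
\begin{equation}\label{contra}
s+\sigma<6,\qquad\text{or}\qquad i<d\ \text{ and }\
s+\sigma<10-(j-4)(i-4)-\pi_{i+1}.
\end{equation}

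If $k=2$, then $de>j(n-1)$ gives $s\ge2j-1$. So $s+\sigma\ge4j-5\ge j+6$, which
contradicts \eqref{contra}. Hence $k\ge3$, $i\ge4$ and $s+\sigma<10$. This forces
$j=4$ and $k\le4$. Now $(d-k-2)(e-k-2)=4k-2+s$, so $n-2k\le4k+3+s$, while
$$
\frac{k\pi_k}{n-2k}=2k+\frac{k(4k-6+s)}{n-2k}.
$$
Thus $s+\sigma<10$ requires $k=3$ and $s\le2$, that is, $(d,e)=(7,11)$, $(8,9)$,
$(6,16)$ or $(6,17)$. In the first two cases $s=2$ and $\sigma\ge8$. In the last two,
\eqref{contra} forces $i=5$, but $(f(3),f(5))=(-195,-105)$ and $(-315,-115)$,
respectively. In each case we have a contradiction.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{john}.}
For $j=1$ the column decreases to $-d$, and $f(1)=de-n\ge d$ when $d\ge3$. For $m=1$
see \cite[Thm.~3.10]{BCIM}. So let $j\ge2$ and $m\ge2$. For $j=2$ the polynomial
$f(x)$ is a convex quadratic in $x(n+1-x)$, so the column is nondecreasing after $m$.
For $j\ge3$ we have Proposition \ref{jmain}. This proves (i).

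For (ii) it remains to bound $M$ when $m\ge3$, and $f(d)$ when $j=2$. Put
$\Gamma=de-jn$, so that $f(1)=\Gamma f(0)/(de)=\Gamma\psi(1)/j^2$.

Observe first that $f(0)f(2)\le f(1)^2$ in any column with $f(1)>0$. Indeed,
\eqref{J3} gives $H(1)\ge jf(1)$, and then \eqref{J1} gives
$f(1)-f(2)\ge j(n-2)f(1)/\pi_1\ge jnf(1)/(de)$.

Let $m\ge3$. From $de>j(n-1)$ we get $n\ge4j-1$, and Lemma \ref{jfirst} (ii) gives
$\Gamma\ge n-j-2\ge2j-1$. We have $\omega:=\psi(2)/\psi(1)=a/(a+b)$, where
$a=\Gamma+2j-1\le2\Gamma$ and $b=(j-1)(n-2)$. So
$\omega^2\le a/(4b)\le\Gamma/(j(n-2))$. By \eqref{J2}, and the above observation for
$f_1$,
$$
jM\le(n-m+1)\psi(m)\le(n-2)\psi(3)\le(n-2)\omega^2\psi(1)\le jf(1).
$$

Finally let $j=2$. Then $f(d)=\binom d2$ and $f(1)=\frac14(d-1)(e-1)\Gamma$, where
$\Gamma=(d-2)(e-2)-4\ge-1$. If $\Gamma\ge2$, then $(e-1)\Gamma\ge2d$, so
$f(1)\ge f(d)$. Otherwise either $d=3$ and $f(2)=5-2e\le-5$, or $d=e=4$ and
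$f(2)=-6$. In both cases $|f(2)|\ge f(d)$.
\qed

\end{document}
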